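# Concave majorants of a random walk in all directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramson and Pitman found a rearrangement of a real exchangeable walk that preserves its law and displays its concave majorant. We extend it from one walk to an arbitrary convex family of walks, such as a family of projections θ·S of a walk S in ℝᵈ. The new rearrangement preserves the law. It turns the question of whether some member of the family has a prescribed majorant shape into a system of linear equations indexed by the cycles of two independent random permutations. We deduce distribution-free formulas for the majorants seen in all directions of ℝᵈ. These include d-dimensional versions of the theorems of Sparre Andersen and Goldie, and the expected face numbers of the monotone path polytope of the walk.

## 1. Previous results and what is new

Let X₁,…,Xₙ be exchangeable real random variables. Theorem 1 of Abramson and Pitman [AP] says that the following operation preserves the law of their walk. Split the increments according to the cycles of an independent uniform permutation. Rotate each block so that its walk stays below its chord, and sort the blocks by decreasing slope, resolving all ties uniformly. The chords then form the concave majorant.

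This theorem builds on work of Sparre Andersen [SA], Spitzer [Sp] and Goldie [Go]. In particular, in the absence of ties, the unordered face lengths are distributed as the cycle lengths of a uniform permutation.

Later work has gone in two directions.

* **Continuous time.** The description of the majorant was extended to Lévy processes [PU, GM] and to processes with exchangeable increments [AU]. These results concern one real-valued path.
* **Higher dimension.** Kabluchko, Vysotsky and Zaporozhets found distribution-free absorption probabilities and expected face numbers for convex hulls of walks and bridges [KVZ1, KVZ2]; see [KT] for a wall-crossing approach. Bolotin and Zaporozhets [BZ1, BZ2] proved that any valuation has the same sum over the chambers of the braid arrangement, intersected with a cube, as over the fixed spaces of permutations, intersected with the cube. They deduced that the partial sums and the cycle sums are equally likely to contain the origin in their convex hull. These are identities of expectations, and they do not supply a path transformation.

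We prove the path transformation itself for convex families (Theorem 1). It contains [AP, Theorem 1], including ties, and gives a pathwise version of the absorption identity of [BZ2]. We then compute the probability that a given majorant shape occurs in some direction (Theorem 2 and Corollaries 3 and 4). To my knowledge these results are new, apart from the special cases identified below.

Two ingredients are borrowed. Lemma 5 is the combinatorial core of [AP], and we reprove it. Indexing convex regions by their optimal points is a familiar device in the theory of hyperplane arrangements; see, for example, [Ka]. The new step is to apply the operation of [AP] on two levels, with the path and its Lagrange multipliers exchanging roles between the levels.

## 2. Results

### 2.1 Patterns

Identify x∈ℝⁿ with the walk having increments x₁,…,xₙ. Let H(x) be the set of integer times at which the walk touches its concave majorant. Let F(x) consist of 0, n and the times at which the majorant changes slope.

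A **pattern** is a pair p=(H,F) with {0,n}⊆F⊆H⊆{0,…,n}. The set H cuts [n]={1,…,n} into intervals called **arcs**, and F cuts it into intervals called **faces**. We say that

* x **has** pattern p if H(x)=H and F(x)=F;
* x is **compatible** with p if H(x)⊇H and F(x)⊆F.

The pattern is **tie-free** if H=F. Its **type** is what remains after forgetting the order of the faces and the order of the arcs within each face.

Fix a pattern with h arcs and k faces, and regard its arcs and faces as fixed subsets of [n]. An **arrangement** is a listing ρ=(ρ(1),…,ρ(n)) of [n] in which each arc and each face occupies consecutive positions. These positions define a pattern $p_\rho$ of the same type. Put

$$x^\rho=(x_{\rho(1)},\dots,x_{\rho(n)}),\qquad Q_\rho=\{x:\ x^\rho\text{ is compatible with }p_\rho\}.$$

Every pattern of the given type comes from the same number of arrangements, namely the number of permutations of [n] preserving both partitions. So if ρ is uniform, then $p_\rho$ is uniform within its type.

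### 2.2 The transformation

**Sort-and-rotate.** Let J be a finite set and let $y,u\in\mathbb R^J$. Say that (y,u) **fits** a permutation γ of J if, on every cycle, y is constant and u sums to zero. In that case define a random listing of J as follows.

Write each cycle as a word (j,γj,γ²j,…). Choose its starting point uniformly among those for which all partial sums of u are nonpositive. Such a point exists: start just after a maximum of the partial sums. Concatenate the words in nonincreasing order of y, breaking ties uniformly. All choices are independent.

**The two permutations.** Let π be uniform among the permutations of [n] that map each arc to itself. Let τ be an independent uniform permutation of the set of faces. Call the union of the faces in a cycle of τ a **cluster**, and define

$$V_{\pi,\tau}=\{x\in\mathbb R^n:\ x\text{ has the same mean on any two }\pi\text{-cycles in the same cluster}\}.$$

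Writing c for the number of cycles, this subspace has codimension

$$D=c(\pi)-c(\tau).$$

If the arcs have lengths $n_1,\dots,n_h$, then

$$D\overset d=K_{n_1}+\dots+K_{n_h}-K_k. \tag{1}$$

Here all h+1 terms are independent, and $K_m$ denotes the number of cycles of a uniform permutation of [m].

**The rule.** A **loss** is a strictly convex C¹ function g on ℝⁿ that tends to infinity at infinity. An example is g(x)=|x|². Given g, π and τ, construct an arrangement as follows.

1. Let x minimize g on $V_{\pi,\tau}$, and put w=−∇g(x). For each face B, let $m_B$ be the mean of x on B, let $W_B=\sum_{i\in B}w_i$, and let $r_i=x_i-m_B$ for i∈B.
2. Order the faces by sort-and-rotate, applied to τ with (y,u)=(m,W).
3. Order the arcs within each face uniformly.
4. Order the elements of each arc I by sort-and-rotate, applied to $\pi|_I$ with $(y,u)=(w|_I,r|_I)$.

Lemma 6 shows that the pairs in steps 2 and 4 fit. The rule defines a stochastic matrix M(g) from pairs (π,τ) to arrangements.

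Now let A⊆ℝⁿ be a nonempty closed convex set, our family of walks. Put

$$g_N=g+N\operatorname{dist}(\cdot,A)^2,\qquad N=1,2,\dots$$

Each $g_N$ is a loss. Each row of $M(g_N)$ is uniform on some set of arrangements, so these matrices take finitely many values. Let M(g,A) be the average of the values taken infinitely often. **Given (π,τ), draw ρ from the corresponding row of M(g,A).**

In the main applications A is affine and g is quadratic, and no averaging is needed. In that case x and w in step 1 are rational functions of N. The rule depends only on the signs of finitely many linear forms in x and w, so it is the same for all large N.

**Theorem 1.** *For every pattern, every nonempty closed convex set A and every loss g:*

**(a)** *The arrangement ρ is uniform.*

**(b)** *Almost surely,*

$$A\cap Q_\rho\ne\varnothing\iff A\cap V_{\pi,\tau}\ne\varnothing .$$

*When these sets are nonempty, g has the same minimizer on both.*

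**(c)** *Let X=(X₁,…,Xₙ) be exchangeable random vectors in ℝᵈ, independent of (π,τ). Let A and g depend measurably on X. Then*

$$(X^\rho,p_\rho)\overset d=(X,p),$$

*where p is independent of X and uniform among patterns of the given type.*

No moment, symmetry or general position assumption is made. Here are three specializations.

**Projections of a vector walk.** Let Θ⊆ℝᵈ be a nonempty convex set that is compact or polyhedral. Take $A=\{(\theta\cdot X_i)_{i\le n}:\theta\in\Theta\}$. The rearranged walk has the original law. Its projection in some direction of Θ is compatible with $p_\rho$ exactly when some θ∈Θ solves

$$\theta\cdot\overline X_\gamma=\theta\cdot\overline X_{\gamma'}\quad\text{for all }\pi\text{-cycles }\gamma,\gamma'\text{ in a common cluster}.$$

The bars denote means.

**The Abramson–Pitman theorem.** Take d=1, let all arcs and faces be singletons, and put A=ℝⁿ and g(x)=|x−X|²/2. Then x consists of the means of X on the cycles of τ, and W=X−x. Step 2 is exactly the operation of [AP], with the same treatment of ties. (They use consecutive blocks having the cycle lengths, which is equivalent by exchangeability.) Part (c) is their Theorem 1.

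**Absorption.** Again use singletons, and take the set used in [BZ2],

$$A=\Big\{y\ge0:\ \sum y_i=1,\ \sum y_iX_i=0\Big\}.$$

Part (b) says that the partial sums $S_1,\dots,S_n$ of the rearranged walk contain 0 in their convex hull exactly when the sums of X over the cycles of τ do. If A is empty, both events fail and any uniform ρ will do.

Convexity cannot be dropped. For n=2, singleton faces and A={(1,0),(0,1)}, the two events in (b) have probabilities 1 and 1/2 when ρ is uniform.

### 2.3 Distribution-free formulas

Let α and β be partitions of [n], with α refining β. Let U(α,β) be the space of vectors that are constant on each α-block and sum to zero on each β-block. Its dimension is |α|−|β|. Define

$$Tv=\sum_i v_iX_i,\qquad\text{so that}\qquad T^*\theta=(\theta\cdot X_i)_{i\le n}.$$

Call X **generic** if T has rank min(d, dim U) on every such space U.

For d=1 this says that no two disjoint nonempty sets of increments have equal means. In general, choose one reference α-block in each β-block. Then TU is spanned by the differences between the means of the other α-blocks and the means of their reference blocks. Conditioning on the reference blocks shows that X is almost surely generic if it has a joint density, or if the Xᵢ are i.i.d. and give no mass to affine hyperplanes.

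Write $S_j=X_1+\dots+X_j$. A pattern **occurs** if θ·S has that pattern for some θ≠0. Put

$$\Delta_d=\{d-1,d-3,d-5,\dots\}.$$

From now on we exclude (h,k)=(n,1), the pattern of a straight line.

**Theorem 2.** *Let X be exchangeable and almost surely generic. Let p be independent of X and uniform among patterns of a given type.*

**(a)** *With D as in (1),*

$$\mathbb P(p\text{ occurs})=2\,\mathbb P(D\in\Delta_d). \tag{2}$$

**(b)** *Suppose that the vectors formed by the first d−1 coordinates of the Xᵢ are also generic. Apply Theorem 1 with $\Theta=\{\theta:\theta_d=1\}$. Then, almost surely, the rearranged walk has pattern $p_\rho$ in some direction of Θ if and only if D≤d−1.*

**(c)** *For tie-free types, the right side of (2) is an upper bound for every exchangeable X, generic or not.*

The event D≤d−1 does not involve X. Conditioning (π,τ) on it therefore gives an exact construction of (X,p) conditioned on p occurring in Θ. This extends the "rearrangement problem" of [AP], and its solution, to d dimensions.

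The averaging over patterns of one type is necessary: already for d=1, the probability of an individual pattern depends on the increment law [AP, §3]. Three cases of (2) are known. The case d=1 is Goldie's theorem. The case h=k=1 is the bridge formula of [KVZ1]. The case h=k=n is Cover's count of linearly inducible orderings [Co].

Write ${n\brack j}$ and ${n\brace j}$ for the unsigned Stirling numbers of the first and second kinds, and put $L(h,k)=\frac{h!}{k!}\binom{h-1}{k-1}$.

**Corollary 3.** *Let X be exchangeable and almost surely generic.*

**(a)** *Let $(n_1,\dots,n_k)$ be a partition of n with $a_j$ parts equal to j. The expected number of tie-free patterns that occur with these unordered face lengths is*

$$\frac{2}{\prod_j j^{a_j}a_j!}\ \sum_{i\in\Delta_d}[t^i]\ \prod_{j=1}^{k-1}(1+jt)\ \prod_{b=1}^k\prod_{j=1}^{n_b-1}\Big(1+\frac tj\Big). \tag{3}$$

**(b)** *The number $Z_{h,k}$ of occurring patterns with h arcs and k faces satisfies*

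$$\mathbb E Z_{h,k}=\frac{2L(h,k)}{n!}\sum_{j-l\in\Delta_d}{n\brack j}{j\brace h}{k\brack l}. \tag{4}$$

For d=1, formula (3) is twice the Ewens formula with parameter one, and $\mathbb EZ_{k,k}=2{n\brack k}/n!$ is twice Sparre Andersen's formula. The factor 2 accounts for the two directions of the line.

Let $\Pi=\operatorname{conv}\{(j,S_j):0\le j\le n\}$, with slices $\Pi_t=\{y:(t,y)\in\Pi\}$. Up to scaling, the Minkowski integral $\Sigma=\int_0^n\Pi_t\,dt$ is the **monotone path polytope** of Billera and Sturmfels [BS]. Let $f_s(\Sigma)$ be its number of s-dimensional faces.

**Corollary 4.** *Let X be exchangeable and almost surely generic, and let 0≤s<d<n.*

**(a)** *We have $f_s(\Sigma)=\sum_kZ_{k+s,k}$. Hence all expected face numbers of Σ are distribution-free and are given by (4).*

**(b)** *For fixed d, as n→∞,*

$$\mathbb Ef_s(\Sigma)\sim\frac{2(\log n)^{2d-2}}{s!\,(d-1-s)!}.$$

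**(c)** *Put σ²=2(log 2)²−log 2. If d=n log 2+yσ√n+o(√n), then*

$$2^{-(n-1)}\,\mathbb Ef_0(\Sigma)\longrightarrow\Phi(y),$$

*where Φ is the standard normal distribution function.*

Thus the proportion of the $2^{n-1}$ tie-free patterns that occur passes from 0 to 1 at dimension n log 2.

## 3. Proof of Theorem 1

Suppose J is listed as 1,…,|J|, and write $\hat u_j=u_1+\dots+u_j$. If u has total sum zero, summation by parts gives

$$y\cdot u=\sum_{j<|J|}\hat u_j\,(y_j-y_{j+1}). \tag{5}$$

Say that (y,u) **fits the listing** if y is nonincreasing, u has nonpositive partial sums and total sum zero, and y·u=0.

**Lemma 5** (after [AP]). *Fix (y,u). Sort-and-rotate sends fitting permutations to fitting listings. For each fitting listing ℓ,*

$$\sum_{\gamma\text{ fitting}}\mathbb P(\gamma\text{ produces }\ell)=1.$$

*Proof.* The first assertion follows directly from the definitions.

Fix a fitting listing ℓ. All terms in (5) are nonpositive and their sum is zero. Hence $\hat u_j=0$ whenever $y_j>y_{j+1}$.

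The fitting permutations that can produce ℓ are obtained by cutting ℓ into intervals and closing each interval into a cycle. The cuts must lie at zeros of $\hat u$ and must include all strict descents of y. Every such set of cuts is allowed, and different sets give different permutations.

Consider one level set of y. Suppose the zeros of $\hat u$ divide it into t pieces. Choosing the cuts within it amounts to choosing a composition $t=t_1+\dots+t_q$. A cycle made of $t_i$ pieces has exactly $t_i$ admissible starting points, and the q cycles have q! equally likely orders. So the required word is produced with probability $1/(q!\,t_1\cdots t_q)$. Summing gives

$$\sum_{q\ge1}\ \sum_{t_1+\dots+t_q=t}\frac1{q!\,t_1\cdots t_q}
=[z^t]\exp\Big(\sum_{i\ge1}\frac{z^i}{i}\Big)=[z^t]\frac1{1-z}=1.$$

The sum in the lemma is the product of these sums over the level sets. ∎

Let E be the space of vectors whose mean on each arc equals their mean on the face containing that arc. For x∈E define m(x) and r(x) as in step 1. These are linear coordinates on E: the vector m is arbitrary, and each $r|_I$ is an arbitrary vector of sum zero. In these coordinates,

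$$V_{\pi,\tau}=\{x\in E:\ m\text{ is constant on }\tau\text{-cycles},\ r\text{ sums to zero on }\pi\text{-cycles}\}, \tag{6}$$

$$Q_\rho=\{x\in E:\ m\text{ is nonincreasing},\ r\text{ has nonpositive partial sums on each arc}\}. \tag{7}$$

In (7), the orders are those given by ρ.

To verify (7), interpolate the walk $x^\rho$ linearly between the endpoints of the faces. The conditions in (7) say that this interpolation is concave, lies above the walk, and touches it at all endpoints of arcs. It is then the concave majorant, so $x^\rho$ is compatible with $p_\rho$. The converse is immediate.

Similarly, $x^\rho$ has pattern $p_\rho$ exactly when x∈E, m is strictly decreasing, and all nonempty proper partial sums of r on arcs are negative. Denote the set of such x by $Q_\rho^\circ$. It is nonempty, convex and relatively open in E.

**Lemma 6.** *Let g be a loss and x∈E. Put w=−∇g(x), and define m, r, W as in step 1.*

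1. *The point x minimizes g on $V_{\pi,\tau}$ if and only if (m,W) fits τ and $(w|_I,r|_I)$ fits $\pi|_I$ for every arc I.*
2. *The point x minimizes g on $Q_\rho$ if and only if (m,W) fits the listing of the faces and $(w|_I,r|_I)$ fits the listing of I for every arc I.*

*Proof.* For z∈E,

$$w\cdot z=W\cdot m(z)+\sum_I w|_I\cdot r(z)|_I. \tag{8}$$

The point x minimizes g on $V_{\pi,\tau}$ exactly when $x\in V_{\pi,\tau}$ and $w\perp V_{\pi,\tau}$. By (6) and (8), orthogonality says that W sums to zero on each τ-cycle and that w is constant on each π-cycle. Together with (6), this proves the first assertion.

Since $Q_\rho$ is a closed convex cone, x minimizes g on it exactly when

$$x\in Q_\rho,\qquad w\cdot z\le0\ \text{ for all }z\in Q_\rho,\qquad w\cdot x=0.$$

By (7) the cone is a product. The middle condition therefore holds exactly when each term of (8) is nonpositive on its own factor.

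For the first term, this means that W has total sum zero and nonpositive partial sums. Necessity follows by taking m(z) to be a constant or the indicator of an initial segment, and sufficiency follows from (5).

For the term of an arc I, the proper partial sums of $r(z)|_I$ are arbitrary nonpositive numbers. By (5), the condition means that $w|_I$ is nonincreasing.

Under these conditions and $x\in Q_\rho$, we have w·x=0 exactly when every term of (8) vanishes at z=x. Together these are the asserted fitting conditions. ∎

**The case A=ℝⁿ.** By Lemmas 5 and 6, whenever (π,τ) can produce ρ, the loss g has the same minimizer on $V_{\pi,\tau}$ and on $Q_\rho$.

Fix ρ, and let x be the unique minimizer on $Q_\rho$. Only pairs (π,τ) whose minimizer is x can produce ρ. All these pairs use the same vectors m, W, w and r. By Lemma 6 they form a product set: τ is any permutation fitted by (m,W), and each $\pi|_I$ is any permutation fitted by $(w|_I,r|_I)$.

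The listings prescribed by ρ also fit, again by Lemma 6. Apply Lemma 5 once to the set of faces and once to each arc. If the face B contains $h_B$ arcs, we obtain

$$\sum_{\pi,\tau}M(g)\big((\pi,\tau),\rho\big)=\prod_B\frac1{h_B!}. \tag{9}$$

The right side comes from step 3 and does not depend on ρ. Since (π,τ) is uniform, so is ρ.

**General A.** Identity (9) holds for every $M(g_N)$, and hence for M(g,A). This proves (a).

Suppose M(g,A) gives positive probability to passing from (π,τ) to ρ. Then so does $M(g_N)$ for infinitely many N. For those N, the function $g_N$ has a common minimizer $x_N$ on $V_{\pi,\tau}$ and $Q_\rho$.

Let z be any point of $A\cap V_{\pi,\tau}$ or of $A\cap Q_\rho$, assuming one exists. Then

$$g(x_N)+N\operatorname{dist}(x_N,A)^2\le g(z).$$

Since g is bounded below and tends to infinity, the points $x_N$ are bounded and their distance from A tends to zero. Any limit point $x_*$ lies in $A\cap V_{\pi,\tau}\cap Q_\rho$ and satisfies $g(x_*)\le g(z)$ for every such z. Thus both intersections are nonempty, and $x_*$ minimizes g on both. This proves (b).

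For (c), part (a) holds conditionally on X, so ρ is uniform and independent of X. By exchangeability, the conditional law of $X^\rho$ given ρ is the law of X. Finally, $p_\rho$ is uniform within its type. ∎

## 4. Proof of Theorem 2

Fix a deterministic generic X. We prove (2) for the walk $X^\rho$ and the pattern $p_\rho$, with ρ uniform. Averaging over X then gives the exchangeable statement. Put

$$C_\rho=\{\theta:T^*\theta\in Q_\rho\},\qquad C_\rho^\circ=\{\theta:T^*\theta\in Q_\rho^\circ\}.$$

Since (h,k)≠(n,1), the definition of $Q_\rho^\circ$ contains at least one strict inequality. Hence $0\notin C_\rho^\circ$, and $p_\rho$ occurs exactly when $C_\rho^\circ$ is nonempty.

**Lemma 7.** *Every nonzero $\theta\in C_\rho$ is a limit of points of $C_\rho^\circ$.*

*Proof.* Relabel so that ρ is the identity. Let $x=T^*\theta$, and let α and β be the partitions of [n] given by H(x) and F(x). Put U=U(α,β).

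The means of x agree on all α-blocks inside a β-block. So x⊥U, that is, θ⊥TU. Thus TU≠ℝᵈ, and genericity implies that T is injective on U.

Choose $z\in Q_\rho^\circ$. By injectivity there is η∈ℝᵈ such that

$$v\cdot T^*\eta=v\cdot z\qquad\text{for all }v\in U. \tag{10}$$

Consider the equations defining E, together with those inequalities in (7) that are equalities at x. Their coefficient vectors have the forms

$$\frac{\mathbf 1_I}{|I|}-\frac{\mathbf 1_B}{|B|},\qquad
\frac{\mathbf 1_B}{|B|}-\frac{\mathbf 1_{B'}}{|B'|},\qquad
\mathbf 1_J-\frac{|J|}{|B|}\mathbf 1_B .$$

In the first, I is an arc in the face B. In the second, B and B′ are consecutive faces with equal slopes. In the third, J is an initial part of an arc in B and ends at a time in H(x).

Each of these vectors is constant on α-blocks, is supported in one β-block, and has sum zero. So each lies in U. By (10), for ε>0 the vector $T^*(\theta+\varepsilon\eta)$ lies in E and satisfies these inequalities strictly. The other inequalities remain strict for small ε. ∎

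Choose a unit vector e outside all those subspaces TU(α,β) that are proper. There are only finitely many of them. Let $\Theta_\pm=\{\theta:\theta\cdot e=\pm1\}$.

We have $V_{\pi,\tau}=U^\perp$, where U corresponds to the partitions into π-cycles and into clusters, and dim U=D. Therefore

$$T^*\Theta_\pm\text{ meets }V_{\pi,\tau}\iff e\notin TU\iff D\le d-1.$$

Apply Theorem 1 with $A=T^*\Theta_+$. Almost surely, $C_\rho$ meets $\Theta_+$ exactly when D≤d−1. By Lemma 7 and rescaling, the same is true of $C_\rho^\circ$.

This proves part (b). Indeed, under its hypothesis the last coordinate vector is an admissible choice of e: if TU is proper, then dim U≤d−1, and T followed by deletion of the last coordinate is injective on U.

The same argument applies to $\Theta_-$. So for uniform ρ,

$$\mathbb P(C_\rho^\circ\text{ meets }\Theta_+)=\mathbb P(C_\rho^\circ\text{ meets }\Theta_-)=\mathbb P(D\le d-1). \tag{11}$$

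The convex cone $C_\rho^\circ$ is relatively open in $\Lambda=(T(E^\perp))^\perp$. Suppose it is nonempty. Then Λ≠{0}, so $T(E^\perp)$ is proper. Since $E^\perp$ is the space U of the partitions into arcs and faces, the choice of e gives $\Lambda\not\subseteq e^\perp$. Consequently:

* $C_\rho^\circ$ is nonempty exactly when it meets at least one of $\Theta_+$ and $\Theta_-$;
* $C_\rho^\circ$ meets $e^\perp$ exactly when it meets both.

Let X′ be the orthogonal projection of X onto $e^\perp$. It is generic in dimension d−1, because the projection is onto and is injective on every proper TU. Write $b_d(X)=\mathbb P(C_\rho^\circ\ne\varnothing)$. The probability that $C_\rho^\circ$ meets $e^\perp$ is $b_{d-1}(X')$. Inclusion–exclusion and (11) give

$$b_d(X)+b_{d-1}(X')=2\,\mathbb P(D\le d-1),\qquad b_{d-1}(X')\le b_d(X). \tag{12}$$

In dimension zero we have b₀=0. Since D≥0, induction gives $b_d(X)=2\mathbb P(D\in\Delta_d)$. This proves (a).

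For (c), fix an arbitrary deterministic X. A tie-free pattern is defined by strict inequalities alone. So all tie-free patterns that occur for the finitely many arrangements of X still occur after a sufficiently small perturbation of X. Choose a generic perturbation and apply the deterministic form of (a). ∎

We record one more consequence. Using (12) in dimensions d and d+1 gives

$$\mathbb P(D\le d-1)\le 2\,\mathbb P(D\in\Delta_d)\le\mathbb P(D\le d). \tag{13}$$

## 5. Proofs of the corollaries

### Corollary 3

We use the standard identity $\mathbb Et^{K_m}=t(t+1)\cdots(t+m-1)/m!$.

**(a)** For a tie-free type, write $D=\sum_b(K_{n_b}-1)+(k-K_k)$. Then

$$\mathbb Et^D=\frac1{k!\,n_1\cdots n_k}\prod_{j=1}^{k-1}(1+jt)\prod_{b=1}^k\prod_{j=1}^{n_b-1}\Big(1+\frac tj\Big).$$

There are $k!/\prod_j a_j!$ patterns of this type. Multiplying (2) by this number gives (3).

**(b)** Count pairs consisting of an ordered partition of [n] into h blocks and a permutation with j cycles that preserves every block. Choosing the partition first, or the permutation first, gives

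$$n!\sum_{\substack{n_1+\dots+n_h=n\\ n_i\ge1}}\mathbb P(K_{n_1}+\dots+K_{n_h}=j)=h!{n\brack j}{j\brace h}.$$

This identity also underlies the Lah distribution of [KM].

Given the arcs, there are $\binom{h-1}{k-1}$ ways to group consecutive arcs into k faces. Also $\mathbb P(K_k=l)={k\brack l}/k!$. Summing (2) over all types, each weighted by its number of patterns, gives (4). ∎

### Corollary 4

**(a)** The maximum of θ·y over $\Pi_t$ is the value at t of the concave majorant of θ·S. If θ·S has pattern (H,F), the maximizers form the following string of faces of Π:

$$\operatorname{conv}\{(j,S_j):j\in H\cap[a,b]\},\qquad a<b\text{ consecutive in }F.$$

The string and the pattern determine each other. By the description of fiber polytopes in [BS], two directions expose the same face of Σ exactly when they select the same string.

Since n>d, genericity rules out a straight-line projection for θ≠0. Thus occurring patterns correspond bijectively to the nonempty proper faces of Σ.

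As shown in Section 4, the directions giving an occurring pattern form a relatively open cone in Λ. By genericity, Λ has codimension $\dim E^\perp=h-k$. The corresponding face therefore has dimension h−k.

**(b)** By (4), $\mathbb Ef_s(\Sigma)=2\,\mathbb E\,q(K_n)$, where

$$q(j)=\sum_{\substack{a,b\ge0\\ a+s+b\in\Delta_d}}{j\brace j-a}\,L(j-a,j-a-s)\,{j-a-s\brack j-a-s-b}.$$

Terms with j−a−s−b<1 are omitted. For fixed a and s, as j→∞,

$${j\brace j-a}\sim{j\brack j-a}\sim\frac{j^{2a}}{2^aa!},\qquad L(j,j-s)\sim\frac{j^{2s}}{s!}.$$

The terms with a+s+b=d−1 dominate, and the binomial theorem gives

$$q(j)\sim\frac{j^{2d-2}}{s!\,(d-1-s)!}.$$

The variable $K_n$ is a sum of independent Bernoulli variables with means 1,1/2,…,1/n. Hence $K_n/\log n\to1$ in every $L^p$ with p<∞, and (b) follows.

**(c)** Let D be as in (1), now for a uniformly chosen tie-free pattern. By (2) and (13), it suffices to show that (D−n log 2)/√n converges in law to a centered normal variable of variance σ².

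Let $G_1,G_2,\dots$ be independent with $\mathbb P(G_i=m)=2^{-m}$ for m≥1. Let ν be the first index at which their sum reaches or exceeds n. Truncating the last part gives a uniform composition of n.

Let $R_i$ be the number of cycles of a uniform permutation of $[G_i]$, with the pairs $(G_i,R_i)$ independent. Then

$$\mathbb E z^{G_1}t^{R_1}=(1-z/2)^{-t}-1.$$

Put a=log 2. Differentiation gives

$$\mathbb EG_1=2,\quad \mathbb EG_1^2=6,\quad \mathbb ER_1=2a,\quad \mathbb ER_1^2=2a^2+2a,\quad \mathbb EG_1R_1=2+2a.$$

Thus $R_1-aG_1$ has mean zero and variance 4a²−2a.

Both $\max_{i\le n}G_i$ and the subtracted cycle count $K_\nu$ in (1) are O(log n) in probability. Hence

$$D-an=\sum_{i\le\nu}(R_i-aG_i)+O_{\mathbb P}(\log n).$$

Since ν/n→1/2 in probability, Anscombe's central limit theorem for random sums [An] gives a normal limit with variance 2a²−a=σ². ∎

## References

[AP] J. Abramson, J. Pitman, Concave majorants of random walks and related Poisson processes, *Combin. Probab. Comput.* 20 (2011); arXiv:1011.3262.

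[An] F. J. Anscombe, Large-sample theory of sequential estimation, *Proc. Cambridge Philos. Soc.* 48 (1952).

[AU] O. Angtuncio Hernández, G. Uribe Bravo, Dini derivatives for exchangeable increment processes and applications, arXiv:1903.04745.

[BS] L. J. Billera, B. Sturmfels, Fiber polytopes, *Ann. of Math.* 135 (1992).

[BZ1] A. Bolotin, D. Zaporozhets, Expected mixed volumes of convex hulls of random walks and Lévy processes, arXiv:2610.10228.

[BZ2] A. Bolotin, D. Zaporozhets, Absorption probabilities of random walks without symmetry or general position, arXiv:2610.33216.

[Co] T. M. Cover, The number of linearly inducible orderings of points in d-space, *SIAM J. Appl. Math.* 15 (1967).

[GM] J. I. González Cázares, A. Mijatović, Convex minorants and the fluctuation theory of Lévy processes, arXiv:2105.15060.

[Go] C. M. Goldie, Records, permutations and greatest convex minorants, *Math. Proc. Cambridge Philos. Soc.* 106 (1989).

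[Ka] Z. Kabluchko, An identity for the coefficients of characteristic polynomials of hyperplane arrangements, arXiv:2008.06719.

[KM] Z. Kabluchko, A. Marynych, Lah distribution: Stirling numbers, records on compositions, and convex hulls of high-dimensional random walks, arXiv:2105.11365.

[KT] Z. Kabluchko, A. Tarasov, Absorption probabilities for random convex hulls: distribution-freeness via the wall-crossing method, arXiv:2608.16752.

[KVZ1] Z. Kabluchko, V. Vysotsky, D. Zaporozhets, Convex hulls of random walks, hyperplane arrangements, and Weyl chambers, *Geom. Funct. Anal.* 27 (2017).

[KVZ2] Z. Kabluchko, V. Vysotsky, D. Zaporozhets, Convex hulls of random walks: expected number of faces and face probabilities, *Adv. Math.* 320 (2017).

[PU] J. Pitman, G. Uribe Bravo, The convex minorant of a Lévy process, *Ann. Probab.* 40 (2012).

[SA] E. Sparre Andersen, On the fluctuations of sums of random variables II, *Math. Scand.* 2 (1954).

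[Sp] F. Spitzer, A combinatorial lemma and its application to probability theory, *Trans. Amer. Math. Soc.* 82 (1956).
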